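# Amalgamating strongly irreducible Heegaard splittings without a bound on the genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let M₁ and M₂ be compact, orientable, irreducible 3-manifolds with incompressible boundary, neither an I-bundle. Glue a boundary component F of M₁, of genus g, to a boundary component of M₂ by a homeomorphism φ. Heegaard splittings H₁, H₂ of the pieces amalgamate to a splitting of the resulting manifold M. When is this splitting unstabilized?

### Previous results

- Bachman [B1, B2] proved that it is unstabilized, and determines H₁ and H₂, if the Hᵢ are unstabilized and boundary-unstabilized and φ is sufficiently complicated. **The required complexity grows with the genera of the Hᵢ.** For minimal genus splittings, unstabilizedness is due to Lackenby [La], Souto, and Li [Li].
- Kobayashi–Qiu [KQ] and Yang–Lei [YL] allow any φ, but require the Hempel distance of each Hᵢ to be large compared with its genus.
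- There is no dependence on the genera for connected sums [B3, QS]. Bachman's preprint [B5] also removes it for high powers of Anosov maps when F is a torus. That argument shows that no strongly irreducible or critical surface crosses F, and it relies on boundary slopes.

For g ≥ 2, I know of no earlier condition on φ that works for splittings of unbounded genus. The survey [BD] conjectures a genus-independent statement for tori, but only a genus-dependent one for g ≥ 2.

### New results

From now on g ≥ 2, and d denotes distance in the curve graph of F. We say that (H₁, H₂) *amalgamates faithfully* if both of the following hold:

- the amalgamation G is unstabilized;
- whenever G is isotopic to an amalgamation of splittings G₁, G₂ of M₁, M₂, each Gᵢ is isotopic to Hᵢ.

**Theorem A.** *Let ψ be a pseudo-Anosov map of F whose stretch factor has algebraic degree 6g−6. There is N = N(M₁, M₂, φ, ψ) with the following property. If |n| ≥ N and the gluing map is ψⁿφ, then every pair of strongly irreducible splittings H₁, H₂, **of any genera**, amalgamates faithfully.*

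Such maps ψ exist for every g [St]. Strongly irreducible splittings of unbounded genus in a fixed manifold were first found by Casson and Gordon; see [MSS].

Theorem A follows from a criterion that applies to all the splittings Bachman considers. For a splitting H of Mᵢ, define the *collar number* κ(H) as follows. It is the largest k for which there are disjoint surfaces F₁, …, F_k ⊂ Mᵢ parallel to F, and curves γⱼ ⊂ H ∩ Fⱼ, essential in Fⱼ, with pairwise distances at least 4. In §3 we define a set Lᵢ of curves on F. It depends only on Mᵢ and an auxiliary pants decomposition.

**Theorem B.** *Let H₁, H₂ be unstabilized and not boundary-stabilized along F. If*

d(φ(L₁), L₂) ≥ 200 (κ(H₁) + κ(H₂) + 2g),

*then (H₁, H₂) amalgamates faithfully.*

**Theorem C.** *For every splitting H, κ(H) ≤ 3·genus(H). If H is strongly irreducible, then κ(H) ≤ 12g.*

**Theorem D.** *Let ψ be as in Theorem A. Then Lᵢ does not accumulate at either fixed point of ψ in the boundary of the curve graph.*

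*Proof of Theorem A.* The curve graph is hyperbolic and ψ acts loxodromically on it [MM]. By Theorem D, the sets φ(L₁) and L₂ have bounded projections to a quasi-axis of ψ. So d(ψⁿφ(L₁), L₂) grows linearly in |n|. Strongly irreducible splittings are neither stabilized nor boundary-stabilized. By Theorems B and C, it suffices that this distance be at least 5200g. ∎

The same proof works for any pseudo-Anosov map whose fixed points avoid the limit sets of φ(L₁) and L₂. By Theorem D these limit sets are nowhere dense.

There are two limitations. The sets Lᵢ need not be bounded, so Theorem B does not cover every gluing that Bachman's theorem covers. Also, for weakly reducible Hᵢ, the bound I obtain on κ(Hᵢ) still depends on the genus.

**Method.** We do not try to exclude surfaces of large genus that cross F. We show instead that a surface crossing F carries many mutually distant curves, and that this property survives a suitably chosen thinning. It is incompatible with F becoming a thin surface. The tools come from Casson–Gordon [CG], Rubinstein–Scharlemann [RS], Hayashi–Shimokawa [HS], and Bachman's critical surfaces [B3, B4]. Lemma 3 is in the spirit of Johnson [J]. Theorem D adapts Hatcher's boundary slope argument [Ha].

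## 2. Balanced surfaces

Let Y be a compact, orientable, irreducible 3-manifold and Λ ⊂ Y a link or graph, possibly empty. Let S be a properly embedded surface, possibly disconnected, that is transverse to Λ and divides Y into a *lower* and an *upper* side. A circle in S∖Λ is *inessential* if it bounds a disk in S∖Λ.

An *element* of S is one of the following:

- a compressing disk for S∖Λ in Y∖Λ;
- a *bigon*: a disk bounded by an arc in S and a segment of Λ, and otherwise disjoint from S ∪ Λ.

We allow the interior of an element to meet S in inessential circles, since disk swaps remove them. We identify elements on the same side that have isotopic boundaries. Write S/x for the result of compressing S along x, or of pushing S across x if x is a bigon.

A *pair* consists of a lower and an upper element that, after isotopy, either are disjoint or are bigons meeting in exactly one corner. In the second case they *cancel*. A set 𝒞 of pairs is *closed* if every pair sharing an element with a pair in 𝒞 is itself in 𝒞.

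A set of elements is *balanced* if it has one of three types:

- **(0)** it is empty;
- **(1)** it contains elements on both sides but no pair;
- **(2)** for some closed 𝒞, it contains a pair in 𝒞 and a pair not in 𝒞.

The surface S is balanced if the set of all its elements is. The three types correspond to incompressible, strongly irreducible and critical surfaces.

Let Γ(S) be the flag complex on the elements, in which two elements are adjacent if they are disjoint or cancel. We use the standard consequences of outermost arc surgery (compare [Mc2, B4]). The elements on one side span a contractible or empty subcomplex. Those that form a pair with a given element span a connected or empty subcomplex. Hence **if S is not balanced, then Γ(S) is nonempty and simply connected.**

**Lemma 1.** *Suppose a balanced set is divided into two parts, so that opposite elements from different parts always form a pair. Then each part is balanced. In particular, a balanced set contains no* cone, *meaning an element that forms a pair with every opposite element of the set.*

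*Proof.* We may assume both parts are nonempty. The set then contains a pair, so it has type (2). Choose pairs (x,y) ∈ 𝒞 and (x′,y′) ∉ 𝒞. Then x and y′ do not form a pair, so they lie in the same part. The same holds for x′ and y.

If all four were in one part, any element of the other part would link the two pairs, contrary to closedness. So each part has elements on both sides. A pair (x″,y″) within the part containing x would give the chain

(x,y), (x″,y), (x″,y″), (x′,y″), (x′,y′),

which again contradicts closedness. By symmetry, both parts have type (1).

For the last assertion, note that a single element is not a balanced set. ∎

### Local elements

We will use several rules that declare certain elements of a position of S to be *local*. Each rule has two properties.

- Being local is an open condition on the position.
- Any element can be made local by a *pinch*. This is an isotopy, transverse to Λ and supported near the element, that pushes S along the element until only a small disk or thin strip remains. Adjacent elements can be pinched simultaneously.

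A position is *locally balanced* if its local elements form a balanced set. Given a lower element x′ and an upper element y′, let β(x′,y′) be the path of positions that undoes the pinch of x′ and then performs the pinch of y′.

**Lemma 2.**

*(a) If no position on β(x′,y′) has a local pair, then one of these positions is locally balanced.*

*(b) Let 𝒞 be closed and nonempty. Suppose either that (x′,y′) is a pair not in 𝒞, or that no position on β(x′,y′) has a local pair in 𝒞. Then some locally balanced position is a limit of positions that have a local pair in 𝒞.*

*Proof.* (a) Having a local lower element and having a local upper element are open conditions. By connectedness, some position satisfies both or neither.

(b) Choose (x,y) ∈ 𝒞. Choose a path x′, …, x, y, …, y′ in Γ(S) that has lower elements up to x and upper elements afterwards. Each edge gives a square of positions, by pinching its two ends independently. If (x′,y′) is a pair not in 𝒞, include its square too.

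These squares form a disk with boundary α₋ ∪ α₊ ∪ β. There is a local lower element along α₋ and a local upper element along α₊. At the corner q between these arcs, (x,y) is local. The part β is β(x′,y′) or, if the extra square was included, the single position where x′ and y′ are both pinched.

Let C be the open set of positions with a local pair in 𝒞, and C′ the open set of positions with a local pair not in 𝒞. Suppose that no point of the closure C̄ is locally balanced. Then C̄ ∩ C′ = ∅, and so β misses C.

Let A₋ be the set of points of C̄ with no local lower element, and A₊ the set with no local upper element. These sets are closed and disjoint. Also A₋ misses α₋ and A₊ misses α₊. So no connected subset of A₋ ∪ A₊ joins α₋ to α₊. By planar duality, some path from q to β avoids A₋ ∪ A₊. Its first point outside C lies in C̄, has local elements on both sides, and has no local pair. This point is locally balanced, a contradiction. ∎

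Our rules will involve one-parameter families of surfaces, called *leaves*. We always perturb the families of positions in Lemma 2 to be generic. They have at most two parameters. So each position is tangent to finitely many leaves, and passing one such leaf changes the intersection by at most three saddles, births or deaths.

## 3. Proof of Theorem D

Let Y = Mᵢ, and fix a pants decomposition 𝒫 = 𝒫ᵢ of F. Define Lᵢ to consist of:

- the curves that meet some component of 𝒫 at most twice;
- the boundary components of surfaces S ⊂ Y that are balanced with respect to Λ = 𝒫, where ∂S ⊂ F is essential and in minimal position with 𝒫.

### The lamination

Let λ be an invariant measured lamination of ψ. Its weights on an invariant train track form an eigenvector of an integer matrix. Their ℚ-span is therefore a vector space over the field generated by the stretch factor, so it has dimension at least 6g−6. Splitting the track does not change this span. Consequently the complementary regions of λ are ideal triangles, and:

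(∗) In the weight space of a complete train track carrying λ, the point λ lies in no proper rational subspace.

Suppose curves of Lᵢ converge to λ in the boundary of the curve graph. The curves of the first kind form a bounded set, so we obtain balanced surfaces Sₙ. By [Kl] and unique ergodicity, ∂Sₙ converges projectively to λ.

Make 𝒫, λ and ∂Sₙ geodesic. In each pair of pants, λ consists of three nonempty families of parallel arcs, with two complementary hexagons. For large n the same holds for ∂Sₙ, with as many arcs in each family as we wish. Write S = Sₙ.

### A triangulation

Triangulate F by geodesic triangles, with 𝒫 in the 1-skeleton and all vertices on 𝒫 but off λ and the ∂Sₙ. Push the interiors of the pairs of pants slightly into Y. This gives a triangulated surface F′ with F′ ∩ F = 𝒫. Extend to a triangulation, not necessarily simplicial, of the copy of Y that F′ bounds. Let Λ be its 1-skeleton.

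The segment of a bigon for Λ must lie in a single edge, with one exception. A segment of 𝒫 may pass through vertices, provided that near them the bigon lies between F and F′. Two such bigons on the same segment, with disjoint interiors, count as adjacent.

**Lemma 3.** *Some surface with the same boundary as S is balanced with respect to Λ.*

*Proof.* If a sphere missing S bounds a ball containing components of S, Lemma 1 lets us discard these components. So assume there is no such sphere.

Consider positions of S, reached by a specified isotopy rel boundary, that are transverse to Λ. The *weight* of a position is its number of points on Λ. Call an element for Λ *true* if it is also an element for 𝒫, and *fake* otherwise. If z is fake, then S/z is a position of smaller weight, once we discard the sphere that may split off.

If S has type (0), a position of least weight has no elements, and we are done. If S has type (1), then two disjoint copies of (Y,S) have type (2), and by Lemma 1 it suffices to treat their union. So let S have type (2), with closed set 𝒞. Suppose that no position is balanced with respect to Λ.

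By induction on weight, we assign to each position S a two-element set X(S), and to each element z a bijection X(S) → X(S/z). For true z, the symbol X(S/z) means ℤ/2. These data are to be natural under isotopies transverse to Λ.

For adjacent z and z′, the data at smaller weights give a bijection X(S/z) ≅ X(S/z′), as follows.

- If both are true, use the identity, unless they form a pair in 𝒞. In that case use the nontrivial bijection.
- If z is fake and z′ is true, regard z′ as an element of S/z.
- If both are fake and disjoint, map both sets to X(S/zz′). An element that has been discarded or become trivial acts as the identity.
- If both are fake and cancel, use the isotopy from S/z to S/z′.

We require the maps from X(S) to commute with these bijections.

At smaller weights, this requirement, naturality and the closedness of 𝒞 imply that the bijections commute around every triangle of Γ(S). They therefore define a double cover of Γ(S). Since Γ(S) is nonempty and simply connected, the cover has exactly two sections. Let X(S) be the set of sections. This completes the induction.

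Now choose a position in which a pair (x,y) ∈ 𝒞 and a pair (x′,y′) ∉ 𝒞 are both pairs for Λ. To obtain it, push the interior edges off these four elements and across S. By surgery, join x to x′ through true lower elements, and y to y′ through true upper elements. The resulting loop in Γ(S) has nontrivial holonomy, a contradiction. ∎

Replace S by the surface from Lemma 3. Fill the complement of Λ with leaves, as follows.

- Foliate each region between F and F′ by pairs of pants with a common boundary.
- Thicken each face to a pillow, foliated by triangles with a common boundary.
- In each tetrahedron, choose a cycle of four edges, and foliate the tetrahedron by quadrilaterals spanning that cycle.

Call an element local if it lies in a leaf that is transverse to S along it. Any two opposite local elements form a pair. By Lemmas 1 and 2, S has a position with no local elements. In this position no transverse leaf contains a *returning arc*, meaning an arc parallel into one edge or, in a pair of pants, into 𝒫.

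### Linear equations

Let w(e) = |S ∩ e| for each edge e. Fix a tetrahedron. Let A and B be the sums of the weights on the two pairs of opposite edges in its chosen cycle. Let C be the sum on the two remaining edges. We claim that

|A − B| ≤ 12 or C = max(A, B). (1)

An arc pattern in a quadrilateral with no returning arcs has |A−B|/2 arcs joining opposite sides. The pattern is determined by its endpoints and any one such arc. In a triangle, the endpoints alone determine the pattern.

Sweep from the two top faces to the two bottom faces. At most six arcs change at each step. So if |A−B| > 12, the pattern never changes. The two remaining edges are then the diagonals of one quadrilateral with one pattern. Each corner arc crosses one diagonal, and every other arc crosses both. So C = max(A,B), which proves (1).

The same reasoning applies between F and F′. At each step some arc from each of the three families is unchanged. These three arcs cut the pair of pants into hexagons, in which the endpoints determine the pattern. So the pattern is constant on the pants leaves. On passing to the triangles of F′, boundedly many arcs may change. The new arcs are normal and lie in those hexagons, so they cross the edges boundedly often. Thus, on the edges of F′, the weights w agree with the intersection numbers of ∂Sₙ up to an error independent of n.

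Pass to a subsequence. By (1), the vectors w(Sₙ) stay a bounded distance from one rational subspace U. It is defined by equating two of A, B, C in each tetrahedron, and by setting the weights on ∂Y∖F to zero. Let U_F be the projection of U to the coordinates of F′. After rescaling and taking limits, the edge weights of λ lie in U_F.

To an oriented triangle with edge weights a, b, c, assign the form da∧db + db∧dc + dc∧da. Its sum over the boundary of a tetrahedron is

±(dA∧dB + dB∧dC + dC∧dA),

which vanishes on U. Interior faces cancel, so the sum Ω over the triangles of F′ vanishes on U_F.

Up to a constant factor, Ω is the Thurston form of the train track dual to the triangulation. Split this track to a complete track τ carrying λ. The carrying map is linear and integral, and it preserves the Thurston form. By (∗), it sends the whole weight space of τ into U_F. So the Thurston form of τ vanishes. But that form is nondegenerate [PH, §3.2]. This contradiction proves Theorem D. ∎

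## 4. Proof of Theorem C

Let γ₁, …, γ_k be as in the definition of κ(H). They are disjoint essential curves on H. If two were parallel in H, they would give distinct curves of F that are homotopic in Y = Mᵢ. Both would then lie in the intersection of F with the characteristic submanifold. That subsurface is proper because Y is not an I-bundle, so the two curves would be at distance at most 2. Hence no two are parallel, and k ≤ 3·genus(H).

For the second bound we classify strongly irreducible surfaces in a collar. In this section Λ = ∅.

### Surfaces in a collar

Let P = F×[0,1], and call F×1 the *floor*. Let C ⊂ P be an incompressible surface with boundary in the floor. Each component of C is parallel to a subsurface of the floor [W]. We call these components *caps*; disks and closed copies of F are allowed.

Each region R of P∖C is a product. One end is a single cap or F×0, called the *roof* of R. The other end consists of part of the floor and some *inner caps*.

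Reversing a ∂-compression adds a band along an arc b in the floor of a region R. There are three kinds of band.

- **(i) Both feet are on inner caps.** Then C+b is incompressible, unless a new boundary circle bounds a disk δ in the floor of R. In that case there is a compressing disk parallel to δ.
- **(ii) Both feet are on the roof.** The vertical disk b×I ⊂ R compresses C+b. It meets C in one arc, on the roof.
- **(iii) One foot is on the roof and one is on an inner cap c′.** Each essential simple loop e in c′, based at the foot, gives a vertical compressing disk (b e b⁻¹)×I ⊂ R. It meets C in e and in one arc on the roof. If c′ is a disk, C+b is incompressible.

Call a surface *standard* if it is obtained from such a C by joining the roof c of a region to a non-disk inner cap c′ with one vertical tube. On one side it has the meridian disk μ of the tube. On the other side it has a disk e×I for each essential simple loop e in c′ through the tube.

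**Lemma 4.** *Let S ⊂ P be balanced of type (1), with no closed components and with essential boundary in the floor. Then S is standard.*

*Proof.* Opposite disks of S must meet at least twice. Indeed, two that meet once give an essential curve bounding disks on both sides.

We use the following result of [B2, §4]. If the complex of compressions and ∂-compressions of S is disconnected, then S can be isotoped to meet any incompressible, ∂-incompressible surface in curves and arcs that are essential on both. This fails for a vertical annulus that crosses ∂S essentially. So S has disjoint compressions or ∂-compressions x, y on opposite sides. At least one of them is a ∂-compression.

We induct on −χ(S). A compressing disk of a ∂-compressed surface is also one for S. Conversely, by surgery, ∂-compressing on one side preserves the existence of a compressing disk on that side.

*Case 1: some ∂-compression S′ of S is compressible on both sides.* Then S′ has type (1). By Lemma 1, its boundary is essential except for disk components. A disk arises only from a ∂-parallel annulus component of S, and adding such a component preserves standardness. So by induction we may assume that S′ = C + tube is standard and that S = C + b + tube.

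If b is of kind (i), then S is standard, because ∂S is essential. Otherwise b gives a vertical disk Δ, which we may take to miss the tube. It misses μ, so it lies on the same side as μ. It can meet a disk e×I in only two ways.

- Δ meets c′ in a single arc. Then we can choose e to cross this arc at most once.
- b is of kind (iii), with inner cap c. Then we can choose the loop defining Δ to miss the copy of e in c.

So there are opposite disks meeting at most once, a contradiction.

*Case 2: there is no such S′.* Then x and y are both ∂-compressions, and C = S/xy is incompressible. We have S = C+b+b′, where C+b and C+b′ are compressible on opposite sides. Their disks described in (i)–(iii) must intersect. So we may label the bands so that an inner cap c′ of the region of b is the roof of the region of b′. Moreover b′ is of kind (ii) or (iii), and b is of kind (i) or (iii).

Suppose b is of kind (i), creating the circle ∂δ. Then C+b is obtained from a system of caps by joining a cap ĉ, by a vertical tube, to a disk cap over δ. The band b′ must have a foot on ∂δ. Its other foot cannot be on ∂ĉ, since the two disks would then meet once. So b′ turns the disk cap into another inner cap. That cap has essential boundary, and S is standard.

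Suppose b is of kind (iii), joining the roof c to a point f of ∂c′. A disk for b′ meets c′ in one arc, and every essential simple loop based at f must cross this arc twice. So the arc cuts off a disk containing f. This holds for every choice of the disk for b′, which leaves two possibilities:

- b′ is a trivial arc around f;
- b′ joins the circle of ∂c′ containing f to an adjacent annular cap parallel to that circle.

In either case, C+b′ has a trivial boundary circle through f. Compressing along it gives a system of caps, one of them isotopic to c′, together with a disk. The band b joins this disk to c. Thus S is obtained by joining c′ to c with a tube parallel to an arc in the floor. Such a tube is isotopic to a vertical one, so S is standard. ∎

### The bound

Let H be strongly irreducible. Choose a collar P of F = F×0 that contains F₁, …, F_k in its interior. Call an element of H local if it misses the floor.

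If H is not locally balanced, it has local elements on just one side, say the lower side. Pinch an upper disk. As in Lemma 2(a), we reach a locally balanced position. Since H has moved only upward, the original curves γⱼ lie in the lower compression body V. In V they are homotopic to disjoint simple curves on H.

Push the floor slightly into P. By Lemma 1, a circle of intersection that is trivial in the floor is inessential in H. Remove all such circles by isotoping the floor; the γⱼ remain in P. By Lemmas 1 and 4, the surface S = H ∩ P is incompressible or standard.

A curve lying under a cap with boundary is at distance at most 1 from a component of ∂S. So at most one γⱼ lies under such a cap. At most one component R of V ∩ P does not lie under such a cap. It is a product region, a product region with an arc drilled out, or two product regions joined by a handle. So −χ(R) ≤ 4g−3. It is π₁-injective in V, because its frontier is incompressible.

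Take the cover of V corresponding to π₁(R). The curves γⱼ ⊂ R give at least k−1 disjoint, pairwise non-homotopic, essential simple curves on its boundary. By the relative compact core theorem [Mc1], they lie on the boundary of an irreducible compact core. This boundary has Euler characteristic 2χ(R). It has no torus component, because π₁(R) is noncyclic and contains no ℤ². Hence k−1 ≤ 3(4g−3), and k ≤ 12g. ∎

## 5. Thinning

Write M = M₁ ∪ F×[0,1] ∪ M₂, with leaves F_t = F×t, and regard L₁ and L₂ as sets of curves on F. From now on, elements are taken with respect to the link

Θ = (𝒫₁×0) ∪ (𝒫₂×1).

Its components are essential curves on incompressible surfaces. So a sphere meeting Θ at most twice bounds a ball that meets Θ in one trivial arc or not at all.

We use multiple bridge surfaces as in [HS]. A *splitting* σ is a sequence

T₀, K₁, T₁, …, Kₙ, Tₙ

of disjoint closed surfaces, possibly disconnected, ordered from lower to upper, with T₀ ∪ Tₙ = ∂M. Each *thick surface* Kᵢ cuts the region Nᵢ between the *thin surfaces* Tᵢ₋₁ and Tᵢ into compression bodies. In these compression bodies Θ consists of vertical arcs and bridge arcs.

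We always tidy a splitting in two ways.

- If a thin sphere meets Θ at most twice, erase it and all surfaces in the ball it bounds.
- If a thick surface and an interior thin surface cobound a product in which Θ is vertical, erase both.

A pair (x,y) for K = Kᵢ in Nᵢ defines a *move*. If x and y are disjoint, replace K by K/x, K/xy, K/y. If they cancel, replace K by K/x, which is isotopic to K/y. Then tidy.

Let ξ(S) be the maximal number of disjoint, non-parallel, essential, non-peripheral curves on S∖Θ. A move lowers the multiset of the numbers ξ(Kᵢ), which we call the *complexity*. So every sequence of moves ends in a *terminal* splitting, meaning one that admits no move. A *descendant* of σ is a splitting obtained from it by zero or more moves.

**Lemma 5.** *The results of two moves have a common descendant if either (a) the moves are at different thick surfaces, or (b) they use pairs (x,y) and (x′,y) with x and x′ disjoint. The same holds with upper and lower exchanged.*

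*Proof.* In (a), perform both moves. For (b) there are three cases.

- If neither pair cancels, both results lead to K/xx′, K/xx′y, K/y.
- If only (x,y) cancels, it still cancels on K/x′. Cancelling it there turns K/x′, K/x′y, K/y into K/y.
- If both pairs cancel, both results are K/y.

In each case, a step is omitted if its elements have already been erased or made trivial. ∎

The next lemma is the Casson–Gordon lemma, together with Bachman's version for critical surfaces.

**Lemma 6.** *Let K be a bridge surface for N, where no component of ∂N is a sphere with at most two punctures. If K is balanced of type (1) or (2) in N, then ∂N has no element in N.*

*Proof.* A bigon gives a compressing disk, namely the frontier of its neighborhood. So suppose Δ is a compressing disk for ∂N. Call an element of K local if its boundary misses Δ. Lemma 2 gives a locally balanced position.

Intersect K with a nearby parallel copy of Δ. An innermost circle among those essential in K would give a cone, so all the circles are inessential. Disk swaps then move Δ into a compression body, where it compresses the negative boundary. This is impossible. ∎

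A *level* of σ is a surface obtained from a thick surface by compressing along disjoint elements in the compression bodies on one side, and then discarding spheres with at most two punctures. Thick and thin surfaces are levels. Apart from components in erased balls, a move along (x,y) at K preserves:

- the thin surfaces, and the levels coming from other thick surfaces;
- the level K/x;
- every level T below K such that x lies above T.

### Good splittings

Let G be the amalgamation of H₁ and H₂. It has disjoint disks x₀, y₀ on opposite sides such that G/x₀y₀ has a component isotopic to F.

Put Θ in bridge position with respect to G, missing x₀ and y₀. We may also make it miss any one further pair of disjoint opposite disks. To do so, draw a diagram of Θ on G, and subdivide it finely into upper and lower bridges. Use upper bridges where it crosses the boundary of a lower disk, and lower bridges where it crosses the boundary of an upper disk. Call this splitting σ_G. **All splittings below are descendants of σ_G.**

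An *F-level* is a component of a thin surface that is isotopic in M to F. Forgetting Θ and amalgamating on each side, it *induces* splittings of M₁ and M₂. These are well defined up to isotopy, because F is incompressible and does not cut off an I-bundle [W].

An F-level survives every move. A move preserves the splittings it induces, and the total amalgamation, except that erasing a ball may destabilize them.

Call a terminal splitting *good* if it has an F-level inducing H₁ and H₂. Call a splitting good if all its terminal descendants are good. The Hᵢ are unstabilized, so the move along (x₀,y₀) produces a good splitting.

**Lemma 7.** *If σ has an F-level F\* and one good terminal descendant, then F\* induces H₁ and H₂, and σ is good.*

*Proof.* The good descendant has the same genus as G, so no destabilization occurs on the way to it. In that descendant, F\* is equal or parallel to an F-level inducing H₁ and H₂. The product between them carries a splitting that is part of an amalgamation decomposition of H₁ or H₂. This splitting is therefore unstabilized.

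By [ST], it is either trivial or two copies of F joined by a vertical tube. The second possibility would make H₁ or H₂ boundary-stabilized along F. So it is trivial, and F\* induces H₁ and H₂. These are unstabilized, so F\* induces them in every descendant. ∎

## 6. Witnesses

Put m = κ(H₁) + κ(H₂) + 2g, so that m ≥ 4, and assume d(L₁,L₂) ≥ 200m.

A *witness* on a surface S consists of m distinct transverse leaves F_{tⱼ}, with 0 < tⱼ < 1, and curves γⱼ ⊂ S ∩ F_{tⱼ}, essential in F, such that

4 ≤ d(γⱼ, γ_k) ≤ 30m for all j ≠ k.

A splitting has a witness if one of its levels has one, after an isotopy preserving Θ.

Essential curves of S on the two sides of a singular leaf differ by at most three saddles, so they meet at most 12 times. They are therefore at distance at most 10 [He]. Taking curves where the distance from a starting curve first reaches 14, 28, …, we obtain:

(†) If S meets every transverse leaf of an interval in an essential curve, and two of these curves are at distance at least 14m, then S has a witness.

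**Lemma 8.** *A good splitting with an F-level F\* has no witness.*

*Proof.* Let T be a level with a witness. Remove the trivial circles in which F\* meets the witness leaves, by isotoping those leaves. This preserves the curves γⱼ.

The leaves that still meet F\* are consecutive. Between any two adjacent ones, some piece of F\* joins curves at distance at least 2, and so has negative Euler characteristic. Hence at most 2g−1 of the leaves meet F\*.

Each remaining leaf is boundary-parallel in M₁ or M₂, viewed as the two sides of F\*. By Lemma 7 and the construction of an amalgamation, Hᵢ contains T ∩ Mᵢ apart from small disks. We may choose these disks to miss the γⱼ. So m ≤ κ(H₁) + κ(H₂) + 2g − 1, a contradiction. ∎

Now call an element of a closed surface S *local* if one of the following holds:

- it lies in M₁ or M₂, and meets F₀ ∪ F₁ only along Θ;
- it is a disk in a leaf F_t, 0 < t < 1, that is transverse to S along it.

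A local element can be made to miss any prescribed finite set of interior leaves.

**Lemma 9.** *Let S be locally balanced.*

*(a) A circle of S that is trivial in a transverse interior leaf is inessential in S.*

*(b) For t sufficiently near 0, every essential curve of S ∩ F_t is within distance 10 of L₁. The same holds for L₂ when t is near 1.*

*Proof.* An element in a leaf is a cone. This proves (a).

For (b), if S meets some component of 𝒫₁ at most twice, then the curves lie in L₁. Otherwise, push F₀ slightly into M₁ away from Θ, to a surface F′ transverse to S. Any element lying in F′ would be a cone. So the curves of S ∩ F′ form no bigons with 𝒫₁, and the trivial ones are inessential in S.

Remove the trivial curves. The part of S beyond F′ now has nonempty essential boundary, in minimal position with 𝒫₁. Its elements and pairs are the local elements and pairs of S in M₁. It is therefore balanced, by Lemma 1, and its boundary curves lie in L₁. At most three saddles separate F′ from F_t. ∎

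**Lemma 10.** *Suppose σ has no F-level and all its thick and thin surfaces are locally balanced. Assume one of the following:*

*(a) the thin surfaces have no elements;*

*(b) some surface disjoint from the thin surfaces has a witness γ₁, …, γ_m, and the thin surfaces have no elements missing the witness leaves.*

*Then some thick or thin surface, in its present position, has a witness.*

*Proof.* Every transverse leaf meets some thick or thin surface in an essential curve. Otherwise, Lemma 9(a) would let us isotope the leaf into a compression body, and it would be parallel to an F-level.

Choose such a curve c(t) in each transverse leaf, on a thin surface whenever possible. Put ρ = d(·, L₁). By Lemma 9(b), the function ρ(c(t)) runs from at most 10 to at least 200m−10. Its jumps are at most 10.

Assume that no thin surface has a witness. Cut F×[ε,1−ε] into slabs along the witness leaves; in case (a) there is just one slab. Let c be an essential curve in which a thin surface meets a leaf. Compress that surface within the slab containing c. By hypothesis, only inessential circles are used.

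The resulting component containing c is not closed, because there is no F-level. If it meets only one end of the slab, it is a cap, and c is at distance at most 1 from its boundary. If it meets both ends, the thin surface meets every transverse leaf of the slab essentially, and (†) applies. In both cases, c is within 14m of a thin curve on an end of the slab. Therefore

ρ(c) ≤ 17m, or ρ(c) ≥ 183m, or, in case (b), |ρ(c) − ρ(γ₁)| ≤ 45m.

These values miss an open subinterval of (17m, 183m) of length at least 38m. So there is an interval of t on which no thin surface meets a leaf essentially, while ρ(c(t)) changes by at least 38m−20 ≥ 14m. Throughout this interval the leaves lie, outside disks, in a single region Nᵢ. So all these curves c(t) lie on Kᵢ, and (†) gives a witness. ∎

**Proposition 11.** *No good splitting has a witness.*

*Proof.* Let σ be a counterexample of least complexity. By Lemma 8, it has no F-level, so it is not terminal. Among its levels with a witness, choose T with ξ(T) least. By symmetry, we may assume T is obtained from a thick surface K = Kᵢ by lower compressions. Possibly T = K.

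Descendants of σ are good, so no move preserves a witness. This has two consequences:

- no thick surface other than K admits a move;
- if T ≠ K, then K has no pair whose lower element lies above T.

By Lemma 6 and an innermost disk argument, Tᵢ₋₁ has no lower elements and Tᵢ has no upper elements. Hence every element of K lies in Nᵢ, after disk swaps.

*Step 1: T has no element missing the witness leaves.* A lower one would lie between Tᵢ₋₁ and T. It would give a level with a witness and smaller ξ. The same applies to an upper one if T = K. If T ≠ K, then K has type (1) in the region between T and Tᵢ. By Lemma 6, T then has no upper elements at all.

*Step 2: positioning the other surfaces.* By Step 1, any element of another surface that misses the witness leaves can be swapped off T. Apply Lemma 6 on each side of T. It shows that the thin surfaces have no elements missing the witness leaves. It also shows that, for j ≠ i, such elements of Kⱼ lie in Nⱼ.

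So the thin surfaces have no local elements, and Kⱼ has no local pair in any position within Nⱼ. By Lemma 2(a), we can make each Kⱼ with j ≠ i locally balanced.

*Step 3: a path β(x′,y′) for K with no local pair.* If T ≠ K, take x′ to be a lower disk above T, and y′ any upper disk. Along the path, K stays above T. A local lower element can be swapped off T, so it belongs to no pair.

If T = K, take any disks x′ and y′. While x′ is being pinched, K lies below a parallel copy of T. A local upper element could be swapped into the product between them, which is impossible. Likewise there is no local lower element while y′ is being pinched.

*Step 4: the contradiction.* Apply Lemma 2(b) in Nᵢ, with 𝒞 the set of all pairs. This gives a locally balanced position of K that is a limit of positions with a local pair. The thin surfaces have not moved, so Lemma 10(b) gives a witness on some thick or thin surface.

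If that surface is not K, any move at K preserves the witness. If it is K, the witness persists in a nearby position that has a local pair (x,y). We may take x to miss the new witness leaves, so K/x has a witness. In both cases a proper descendant of σ has a witness. This contradicts minimality. ∎

## 7. Proof of Theorem B

We first show that σ_G is good. It has a good terminal descendant. Suppose it also has one that is not good. Let σ be a splitting of least complexity with terminal descendants of both kinds. By Lemma 7, σ has no F-level.

By minimality, each move on σ is either *good*, with only good terminal descendants, or *bad*, with none. Both kinds occur. By Lemma 5(a), all moves take place at one thick surface K. As in Proposition 11, all elements of K then lie in its own compression bodies.

The elements that form a pair with a given element span a connected complex. So, by Lemma 5(b), the pairs giving good moves form a closed set 𝒞. Thus K has type (2), and the other thick surfaces have type (1) in their regions. By Lemma 6, the thin surfaces have no elements.

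Use Lemma 2(a) to make the other thick surfaces locally balanced. Apply Lemma 2(b) to K and 𝒞, taking (x′,y′) to be a bad pair. By Lemma 10(a), some thick or thin surface has a witness. As in Step 4 above, the move along some pair in 𝒞 preserves this witness. The result is a good splitting with a witness, contrary to Proposition 11. Hence σ_G is good.

*G is unstabilized.* Suppose it is stabilized. Choose the further pair in the construction of σ_G to be the two halves of a sphere cutting off a stabilization. The move along this pair erases the stabilization. So σ_G has a terminal descendant of genus less than that of G. Such a descendant is not good, a contradiction.

*G determines H₁ and H₂.* Suppose G is also an amalgamation of G₁ and G₂. Choose the further pair to be the analogue of (x₀,y₀) for that amalgamation. The move along it gives a good splitting with an F-level inducing G₁ and G₂. By Lemma 7, each Gᵢ is isotopic to Hᵢ. ∎
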